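# Bohr's correspondence principle and normal form renormalization for the cubic scalar field in four space-time dimensions.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study relativistic scalar fields with cubic interaction on a three-dimensional torus, including the Yukawa coupling with pair creation. The model requires an infinite mass renormalization and its energy is unbounded from below. We construct a dressing transformation from a triangular normal form and prove that, at fixed weak coupling, the dressed Hamiltonians, localized in field space, converge in the norm resolvent sense as the ultraviolet cutoff is removed. The limit describes the low-energy dynamics of every self-adjoint realization of the cutoff model, for exponentially long times and with exponentially small error. We then prove Bohr's correspondence principle uniformly in the cutoff: Wigner measures are transported by the quadratic Klein-Gordon flow, for large data and up to the blow-up time.

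*Keywords:* $\phi^3_4$ model, mass renormalization, dressing transformation, classical limit.

## I. Introduction.

A renormalized Hamiltonian is not the quantization of the classical energy in any direct sense, so its relation to the classical field equation has to be proved. Ammari and Falconi [AF] did this for the Nelson model [Ne]. They also interpreted Nelson's dressing as a classical normal form, in the spirit of Shatah's treatment of the quadratic Klein-Gordon equation [Sh]. Their model has non-relativistic nucleons and needs only an energy counterterm, and they expressed the hope that the idea would reach more realistic theories. The purpose of this article is to carry out both parts of their program for a relativistic interaction in $3+1$ dimensions with an infinite mass renormalization.

The model is the cubic scalar field, whose classical equation is a quadratic Klein-Gordon system. It has no ground state [Ba]. Osterwalder [Os], following Glimm's work on $\phi^4_3$ [Gl], constructed its renormalized Hamiltonian with a space cutoff as a densely defined symmetric operator in a non-Fock representation. Such a construction does not single out a dynamics. To our knowledge, neither the ultraviolet limit nor the classical limit of the time evolution has been obtained before.

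For self-interacting relativistic fields, the real-time classical limit has been studied in $1+1$ dimensions, from Hepp [He] to [AZ] and the recent expansion to all orders [AMZ]. The extension of the Wigner measure method of [AN] to such fields is left open in [AMZ]. For the Nelson model, quantum fluctuations are described in [FLLM]. Self-adjoint Hamiltonians with an infinite wave function renormalization were recently constructed for particle-field models [FHV], and for $\phi^4_3$ by Euclidean methods [BGu].

Subsection I.B states the results and Subsection I.C explains the method. Section II constructs the renormalized quantum system. Section III treats the classical system. Section IV proves the classical limit and concludes. The ultraviolet power counting is in Appendix A.

### A. Notations and general definitions.

* $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ carries the normalized measure. Fields take values in $\mathbb R^n$ and have Fourier coefficients $\hat\phi_k$. We write $|k|$ for the maximum norm and $\omega_k=(1+k\cdot k)^{1/2}$. The $H^s$ norm is $\|u\|_s=\|\omega^su\|_{L^2}$.

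* The cutoffs $\lambda,\Lambda$ are powers of two. $\Pi_\lambda$ is the projection on $|k|\le\lambda$, and $\phi_\lambda=\Pi_\lambda\phi$.

* The semiclassical parameter $\varepsilon$ is small. $K$ is the largest power of two not exceeding $\varepsilon^{-1/5}$, so that $\varepsilon K^4\le K^{-1}$. We always take $\Lambda\ge2K$. Constants in $\lesssim$ and $O(\cdot)$ are independent of $\varepsilon,\lambda,\Lambda$.

* $\nu$ is the centered Gaussian measure with covariance $\varepsilon/2\omega$, and $\mathcal H=L^2(\nu)$ is the Fock space. Wick ordering refers to $\nu$. The gradient $\nabla$ and the Laplacian $\Delta$ in field space refer to the $L^2(\mathbb T^3)$ metric. The free Hamiltonian is
$$H_0=\varepsilon\mathcal L,\qquad \mathcal L=\langle\omega\phi,\nabla\rangle-\tfrac\varepsilon2\Delta .$$
Its form is $\frac12\|\varepsilon\nabla\Psi\|^2$, with domain $Q(H_0)$. The operator $\mathcal L$ multiplies a Wick monomial by the sum of its frequencies.

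* For real trigonometric polynomials $\xi=(a,b)$ we set $\pi(b)=-i\varepsilon\partial_b+i\langle\omega\phi,b\rangle$ and $W(\xi)=\exp i(\langle\phi,a\rangle+\pi(b))$.

* The phase space is $\mathcal Z=H^1\oplus L^2$. Unit vectors $\Psi_\varepsilon$ have *Wigner measure* $\mu$ along a sequence $\varepsilon\to0$, written $\Psi_\varepsilon\to\mu$, if for all $\xi$
$$\langle\Psi_\varepsilon,W(\xi)\Psi_\varepsilon\rangle\to\int_{\mathcal Z}e_\xi\,d\mu,\qquad e_\xi(u,v)=e^{i(\langle u,a\rangle+\langle v,b\rangle)} .$$

### B. The ultraviolet and classical limits of the cubic model.

Let
$$V(y)=\tfrac13g(y,y,y)+\tfrac12y\cdot My+l\cdot y$$
be a real polynomial on $\mathbb R^n$, with $g$ and $M$ symmetric. The classical equation is
$$\partial_t^2u+\omega^2u+V'(u)=0. \tag{KG}$$
We denote its local flow on $\mathcal Z$ by $\mathbf E(t)$. The choice $V=y_1(y_2^2+y_3^2)$ gives the Yukawa coupling of a meson field to a charged scalar field, the relativistic counterpart of the system in [AF].

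Set $G_{cc'}=\sum_{a,b}g_{abc}g_{abc'}$ and $c_\Lambda=\frac14\sum_{|p|\le\Lambda}\omega_p^{-3}$, which diverges logarithmically. The cutoff Hamiltonian is
$$H_\Lambda=H_0+\mathcal V_\Lambda+\beta_\Lambda\cdot\hat\phi_0-E_\Lambda,\qquad
\mathcal V_\Lambda=\int_{\mathbb T^3}:\!V(\phi_\Lambda)+\varepsilon c_\Lambda\,\phi_\Lambda\cdot G\phi_\Lambda\!: .$$
The tadpole and energy counterterms $\beta_\Lambda\in\mathbb R^n$ and $E_\Lambda\in\mathbb R$ are specified in Subsection II.A.

We first define $H_\Lambda$ on the vectors of $D(H_0)$ on whose support $\phi_\Lambda$ is bounded. It is symmetric and real, so it has self-adjoint extensions. **From now on $H_\Lambda$ denotes any of them.**

In Section II we construct, for small $\varepsilon$, the following objects:

* a set $\mathcal G$ of fields, independent of $\Lambda$, with $\nu(\mathcal G)\ge1-e^{-1/\varepsilon}$;
* isometries $J_\Lambda:L^2(\mathcal G,\nu)\to\mathcal H$, the *dressing*;
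* closed non-negative forms $q^0_\Lambda$, the *dressed free energy*;
* for each $R>0$, self-adjoint operators $\hat H_\Lambda$ on $L^2(\mathcal G,\nu)$.

The last two are also defined for $\Lambda=\infty$. The operator $\hat H_\Lambda$ is the Dirichlet realization on $\mathcal G$ of the dressed expression of $H_\Lambda$, with the low-frequency interaction switched off on fields of size larger than $R$.

**Theorem I.1 (Renormalization).** *Let $\varepsilon$ be small enough.*

*(i) The operators $\hat H_\Lambda$ are bounded from below, have compact resolvent, and converge to $\hat H_\infty$ in the norm resolvent sense as $\Lambda\to\infty$. The dressed field observables $J_\Lambda^*F(\langle\phi,a\rangle)J_\Lambda$ converge in norm for every bounded uniformly continuous $F$.*

*(ii) Suppose $l=0$ and $M\ge0$. There are $R,E_0,c>0$, independent of $\varepsilon$ and $\Lambda$, such that $\inf\sigma(\hat H_\Lambda)\to0$ as $\varepsilon\to0$, uniformly in $\Lambda$, and for all finite $\Lambda$ and all $t\in\mathbb R$,*
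$$\Big\|\big(e^{-itH_\Lambda/\varepsilon}J_\Lambda-J_\Lambda e^{-it\hat H_\Lambda/\varepsilon}\big)\,\mathbf 1(\hat H_\Lambda\le E_0)\Big\|\le(1+|t|)\,e^{-c/\varepsilon}. \tag{1}$$
*In particular, for every unit vector $h\in\operatorname{Ran}\mathbf 1(\hat H_\infty<E_0)$,*
$$\limsup_{\Lambda\to\infty}\big\|J_\Lambda^*e^{-itH_\Lambda/\varepsilon}J_\Lambda h-e^{-it\hat H_\infty/\varepsilon}h\big\|\le(1+|t|)\,e^{-c/\varepsilon}.$$

For the classical limit we consider unit vectors $h_\varepsilon$ satisfying the analogue of the dressed energy assumption of [AF]:
$$\sup_\varepsilon q^0_{\Lambda(\varepsilon)}(h_\varepsilon)<\infty. \tag{A}$$

**Theorem I.2 (Bohr's principle).** *Let $V$ be arbitrary, let $\Lambda=\Lambda(\varepsilon)\ge2K$ be any finite cutoff, and let $h_\varepsilon$ satisfy (A).*

*(i) Every sequence $\varepsilon\to0$ has a subsequence along which $J_\Lambda h_\varepsilon$ has a Wigner measure $\mu$. The vectors $h_\varepsilon$ have the same Wigner measure.*

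*(ii) Suppose that for $\mu$-almost every initial datum the solution of (KG) exists on $[0,T]$ and satisfies $\|u(t)\|_{L^2}\le R/5$. Then, for all $t\in[0,T]$,*
$$e^{-itH_\Lambda/\varepsilon}J_\Lambda h_\varepsilon\to\mathbf E(t)_\#\mu,\qquad
\big\|e^{-itH_\Lambda/\varepsilon}J_\Lambda h_\varepsilon-J_\Lambda e^{-it\hat H_\Lambda/\varepsilon}h_\varepsilon\big\|\to0 .$$

*(iii) If (A) holds with $\Lambda=\infty$, $h_\varepsilon\to\mu$, and $\mu$ is as in (ii), then $e^{-it\hat H_\infty/\varepsilon}h_\varepsilon\to\mathbf E(t)_\#\mu$ for all $t\in[0,T]$.*

**Remark I.3.**

* Rescaling $\phi$ by $\sqrt\varepsilon$ gives Planck constant $1$ and cubic coupling $\sqrt\varepsilon g$. Theorem I.1 therefore removes the cutoff at fixed weak coupling. By Theorem I.2(iii) the resulting field obeys a nonlinear equation in the classical limit, so it is interacting.

* Every $z\in\mathcal Z$ occurs as a Dirac Wigner measure of vectors satisfying (A) (Lemma IV.3). Since $R$ is arbitrary, Theorem I.2 covers every finite-energy solution on every compact subinterval of its lifespan.

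* The volume is finite, and we do not construct a vacuum or a Wightman theory, so there is no conflict with triviality results such as [AD]. The operator $\hat H_\infty$ depends on the auxiliary choices of $\mathcal G$ and $R$. It describes the cutoff dynamics up to the error in (1), and we do not claim exact convergence of an arbitrary extension $H_\Lambda$.

### C. Renormalization by a triangular normal form.

We look for wave functions of the form $e^{-\Phi/\varepsilon}f$, where $\Phi$ solves the quantum Hamilton-Jacobi equation to second order at frequencies above $K$. The mass counterterm cancels a Wick contraction in this equation. Perturbative wave functionals of this kind are classical [Sy], and the ground state representation is also central in [FHV].

The weight $e^{-2\Phi/\varepsilon}$ is too singular to be treated as a perturbation of $\nu$. We remove its cubic part by a near identity change of coordinates $S$, which is a classical normal form independent of $\varepsilon$ above the frequency $K$. It is triangular in frequency, in the sense of Knothe [Kn]. Its Jacobian is therefore explicit, and its inverse is a polynomial up to a Cameron-Martin shift. The idea that high modes are controlled by lower ones comes from paracontrolled calculus [GIP]; related shifted reference measures appear in [BG, OOT].

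After this step, all ultraviolet estimates reduce to one power counting statement for finitely many Gaussian polynomials. The missing lower bound on the energy is replaced by localization. By hypercontractivity, states of moderate energy are exponentially small near the boundary of $\mathcal G$. They therefore nearly solve the original Schrödinger equation, whichever extension is used.

## II. The quantum system: the cubic Hamiltonian.

For finite $\Lambda$, the transformations below involve only the modes $|k|\le\Lambda$. We omit the index $\Lambda$ when it is fixed.

### A. Dressing.

Call a triple $(k,p,q)$ *admissible* if $k+p+q=0$ and $K<\max(|k|,|p|,|q|)\le\Lambda$. Put $\Omega=\omega_k+\omega_p+\omega_q$ and
$$\Phi_1=\frac13\sum_{\rm adm}\frac{:\!g(\hat\phi_k,\hat\phi_p,\hat\phi_q)\!:}{\Omega}.$$
Then $\mathcal L\Phi_1$ is the cubic part of $\mathcal V_\Lambda-\mathcal V_K$. Wick's theorem gives
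$$\tfrac12\|\nabla\Phi_1\|_0^2=\tfrac12:\!\|\nabla\Phi_1\|_0^2\!:+\;\varepsilon\sum_q\sigma_\Lambda(q):\!\hat\phi_{-q}\cdot G\hat\phi_q\!:+\text{ const},$$
where $\sigma_\Lambda(q)=\sum\omega_p^{-1}\Omega^{-2}$, the sum running over admissible triples with third entry $q$. Define
$$\Phi_2=-\tfrac12\mathcal L^{-1}:\!\|\nabla\Phi_1\|_0^2\!:+\sum_q:\!\hat\phi_{-q}\cdot m_\Lambda(q)\hat\phi_q\!:+\text{ const},$$
$$m_\Lambda(q)=\frac{\mathbf 1_{|q|\le\Lambda}}{2\omega_q}\Big[\tfrac12M\mathbf 1_{|q|>K}+\varepsilon\big(c_\Lambda-c_K\mathbf 1_{|q|\le K}-\sigma_\Lambda(q)\big)G\Big],$$
and set $\Phi=\Phi_1+\Phi_2$. Conjugation of $H_0$ by $e^{-\Phi/\varepsilon}$ produces the potential $-\mathcal L\Phi-\frac12\|\nabla\Phi\|_0^2$. Hence
$$e^{\Phi/\varepsilon}H_\Lambda e^{-\Phi/\varepsilon}=\varepsilon\mathcal L+\varepsilon\langle\nabla\Phi,\nabla\rangle+\mathcal V_K+\mathcal R, \tag{2}$$
$$\mathcal R=\beta_\Lambda\cdot\hat\phi_0-\langle\nabla\Phi_1,\nabla\Phi_2\rangle-\tfrac12\|\nabla\Phi_2\|_0^2+\text{const}.$$
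By translation invariance, the term of degree one in the Wick expansion of $\langle\nabla\Phi_1,\nabla\Phi_2\rangle$ is linear in $\hat\phi_0$. **We choose $\beta_\Lambda$ so as to cancel it.**

The next lemma is the mass renormalization.

**Lemma II.1.** *We have $m_K=0$, and $|m_\lambda(q)-m_{\lambda/2}(q)|\lesssim\lambda^{-1}\log\lambda\;\mathbf 1_{|q|\le\lambda}$ for $\lambda\ge2K$.*

*Proof.* If $\lambda/2<|q|\le\lambda$, use $\sigma_\lambda(q)\lesssim1$ and $c_\lambda\lesssim\log\lambda$.

If $|q|\le\lambda/2$, it suffices to prove
$$|\sigma_\lambda(q)-\sigma_{\lambda/2}(q)-c_\lambda+c_{\lambda/2}|\lesssim\omega_q/\lambda .$$
Both increments are $O(1)$, so we may assume $|q|\le\lambda/8$. The first is a sum over $\lambda/2<\max(|p|,|p+q|)\le\lambda$ of terms $(1+O(\omega_q/\lambda))/4\omega_p^3$. This index set differs from $\{\lambda/2<|p|\le\lambda\}$ by $O(|q|\lambda^2)$ points. ∎

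We now define the normal form. Order the classes $\{k,-k\}$ totally, in a way compatible with $|k|$. If $k$ belongs to the largest class occurring in $(k,p,q)$, and $j$ entries belong to that class, set $\tau(k;p,q)=3/j$. Otherwise set $\tau(k;p,q)=0$. Let
$$\widehat{B(\phi)}_{-k}=\frac1{3\omega_k}\sum_{p,q:\ \rm adm}\tau(k;p,q)\,\frac{g(\cdot,\hat\phi_p,\hat\phi_q)}{\Omega},\qquad S(\phi)=\phi+B(\phi).$$
We also write $B(\cdot,\cdot)$ for the associated symmetric bilinear map. Note that $\Pi_KS(\phi)=\phi_K$, and that $\Pi_\lambda S(\phi)$ depends only on $\phi_\lambda$.

**Lemma II.2.** *The map $S$ is a diffeomorphism of the slab $\{|\hat\phi_0|<c_0K^2\}$, for a constant $c_0>0$. On this slab, with $X=S(\phi)$,*
$$e^{-2\Phi/\varepsilon}d\nu(\phi)=e^{-2\Gamma/\varepsilon}d\nu(X),\qquad
\Gamma=\Gamma_0+\tfrac\varepsilon2\ell(\hat\phi_0),\qquad\Gamma_0=\Phi_2-\tfrac12\langle B,\omega B\rangle . \tag{3}$$
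*Here*
$$\ell=\sum_{K<|k|\le\Lambda}\big(\log\det(1+d_k)-\operatorname{tr}d_k\big),\qquad d_k=\frac{g(\cdot,\cdot,\hat\phi_0)}{\omega_k(2\omega_k+1)} .$$

*Proof.* The coefficient $\widehat{B}_{k}$ involves only classes not larger than that of $k$. Its dependence on its own class is the term $d_k\hat\phi_k$. Thus $S$ is block triangular and affine in each diagonal block. It is invertible when all $|d_k|<1/2$, and $\log\det DS=\operatorname{div}B+\ell$.

The average of $\tau$ over the three positions is $1$, so $\langle\omega\phi,B\rangle$ is the cubic form defining $\Phi_1$, without Wick ordering. The two factors in $B$ have no contraction, because $p+q\ne0$. Therefore
$$\Phi_1=\langle\omega\phi,B\rangle-\tfrac\varepsilon2\operatorname{div}B .$$
The density of $d\nu(S(\phi))$ with respect to $d\nu(\phi)$ is
$$\exp\!\Big(-\tfrac2\varepsilon\big(\langle\omega\phi,B\rangle+\tfrac12\langle B,\omega B\rangle\big)\Big)\det DS,$$
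and (3) follows. ∎

The polynomial $\mathsf T(Z)=Z-B(Z)$ is an approximate inverse of $S$. We set $\Xi=S\circ\mathsf T-\mathrm{id}$. **We choose $E_\Lambda$ and the constant in $\Phi_2$ so that $\mathcal R\circ\mathsf T$ and $\Gamma_0\circ\mathsf T$ have mean zero under $\nu$.**

### B. Renormalization.

Let $P=\sum_{j\le d}:\!w_j(X^{\otimes j})\!:$ be a polynomial with values in a Hilbert space. We write $|||P|||=\sum_j\|w_j\|_{HS}$. Hilbert-Schmidt norms of kernels and of derivatives $D^rP$ are taken with arguments in the Cameron-Martin space $H^{1/2}$. Gaussian hypercontractivity [Ja] gives
$$\big\|\,\|D^rP\|_{HS}\big\|_{L^p(\nu)}\le C_d(1+p\varepsilon)^{d/2}\,|||P|||,\qquad p\ge2. \tag{4}$$

The following proposition is proved in Appendix A.

**Proposition II.3.** *Let $P^\Lambda$ be one of the following polynomials, with the indicated target space:*
$$B\in H^{-1/4},\qquad\Xi\in H^{1/2},\qquad(\nabla\Phi)\circ\mathsf T\in H^{-9/8},\qquad\mathcal R\circ\mathsf T\in\mathbb R,$$
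$$\Gamma_0\circ\mathsf T\in\mathbb R,\qquad(\nabla\Gamma_0)\circ\mathsf T\in H^{-1/8},\qquad(\nabla^2\Gamma_0)\circ\mathsf T\in HS(H^{3/4},L^2).$$
*Then $P^K=0$, and there is $c>0$ such that $|||P^\lambda-P^{\lambda/2}|||\lesssim\lambda^{-c}$ for all $\lambda\ge2K$.*

We need two more polynomials. The first is $\lambda^{-2}X_\lambda\in L^2$, whose norm is $O(\lambda^{-1})$. The second is
$$t_\lambda=\operatorname{tr}(A_\lambda^TA_\lambda)^8,\qquad A_\lambda=\omega^{3/4}(DB^\lambda-DB^{\lambda/2})(X).$$
Under the Gaussian measure with $\varepsilon=1$, the operators $\mathbb EA_\lambda^TA_\lambda$ and $\mathbb EA_\lambda A_\lambda^T$ are Fourier multipliers of rank $O(\lambda^3)$. Their norms are $\lesssim\lambda^{-5/2}\sum_{|p|\le\lambda}\omega_p^{-1}\lesssim\lambda^{-1/2}$. The noncommutative Khintchine inequality [LP] states that, for a Gaussian matrix $A$,
$$\mathbb E\operatorname{tr}(A^TA)^8\lesssim\operatorname{tr}(\mathbb EA^TA)^8+\operatorname{tr}(\mathbb EAA^T)^8 .$$
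Thus $\mathbb Et_\lambda\lesssim\lambda^{-1}$. The $L^1$ and $L^2$ norms of polynomials of fixed degree are equivalent. Since $t_\lambda$ is homogeneous, its Wick kernels only decrease with $\varepsilon$. Hence $|||t_\lambda|||\lesssim\lambda^{-1}$.

Let $\mathcal P_\lambda$ consist of these two polynomials and the seven increments $P^\lambda-P^{\lambda/2}$. They have degree at most $16$ and depend only on $X_\lambda$. Fix $0<\gamma\le1/32$ such that their norms are all $O(\lambda^{-32\gamma})$, and define
$$\rho_\lambda(X)=\lambda^{32\gamma}\sum_{P\in\mathcal P_\lambda}\sum_{r\ge0}\|D^rP(X)\|_{HS}^2,\qquad
\mathcal G=\{X:\ \rho_\lambda(X)<1\text{ for all }\lambda\ge2K\}.$$
Using (4) with $p=\lambda^\gamma/\varepsilon$, and then Taylor's formula, we obtain
$$\nu(\rho_\lambda\ge\tfrac18)\le e^{-\lambda^\gamma/\varepsilon}, \tag{5}$$
$$\rho_\lambda(X+y)\le(1+C\|y\|_{1/2})\,\rho_\lambda(X)\qquad\text{for }\|y\|_{1/2}\le1. \tag{6}$$
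In particular $\nu(\mathcal G)\ge1-e^{-1/\varepsilon}$. On $\mathcal G$ we have $\|X_\lambda\|_0\le\lambda^{2-16\gamma}$, so $\mathcal G$ lies in the slab of Lemma II.2. We now regard all coefficients as functions of $X$, through $\phi=S^{-1}(X)$.

**Lemma II.4.** *On $\mathcal G$, uniformly in $\Lambda$ and in $0\le s\le3/4$,*
$$\|\phi-X\|_{-1/4}+|\mathcal R|+|\Gamma|+\|\nabla_\phi\Phi\|_{-9/8}+\|\nabla_X\Gamma\|_{-1/8}+\|DS-1\|_{H^s\to H^s}\lesssim K^{-\gamma}. \tag{7}$$
*The derivatives with respect to $X$ in a direction $b$ satisfy*
$$|\partial_b\mathcal R|+\|\partial_bDS\|_{L^2\to L^2}+\|\partial_b\nabla_X\Gamma\|_0\lesssim K^{-\gamma}\|b\|_{3/4}. \tag{8}$$
*As $\Lambda\to\infty$, the quantities $\phi-X$, $\mathcal R$, $\Gamma$ and $DS$ converge uniformly on $\mathcal G$, in the norms of (7).*

*Proof.* Let $X\in\mathcal G$, and sum the increments over $\lambda$. By Taylor's formula, each polynomial of Proposition II.3 is $O(K^{-\gamma})$, with all its derivatives, on the unit $H^{1/2}$ ball centered at $X$. It also converges there as $\Lambda\to\infty$, uniformly in $X$.

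The contraction principle gives a solution $Z$ of $Z+\Xi(Z)=X$ with $\|Z-X\|_{1/2}\lesssim K^{-\gamma}$. It converges as $\Lambda\to\infty$, and $D_XZ=(1+D\Xi)^{-1}$ is bounded on $H^{1/2}$. Since $S(\mathsf T(Z))=X$, we have $\phi=\mathsf T(Z)$.

The term $\varepsilon\ell$ and its first two derivatives are $O(\varepsilon K^3)$, and they converge as $\Lambda\to\infty$. We have thus bounded by $O(K^{-\gamma})$ the first four terms of (7), the derivative $\partial_b\mathcal R$ for $\|b\|_{1/2}\le 1$, and
$$\|\nabla_\phi\Gamma\|_{-1/8},\qquad\|\nabla^2_\phi\Gamma\|_{H^{3/4}\to L^2}.$$

Next, the kernel of $B$ is $O(\omega_k^{-2})$, and its output frequency is the largest of the three. At least one input frequency is comparable to it. Young's inequality on $\mathbb Z^3$ therefore gives, for $r,s<3/2$,
$$\|(\Pi_\lambda-\Pi_{\lambda/2})B(y,y')\|_0\lesssim\lambda^{-1/2-r-s}\|y\|_r\|y'\|_s. \tag{9}$$
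Write $DS-1=DB(X)+DB(\phi-X)$. The first term is $O(K^{-\gamma})$ from $L^2$ to $H^{3/4}$, because $\|A_\lambda\|\le t_\lambda^{1/16}\le\lambda^{-\gamma}$. The second is $O(K^{-\gamma})$ on $H^s$, by (9) with $r=-1/4$. The same estimates give convergence.

Thus $DS^{-1}$ is bounded on $H^s$. This yields the bound on $\nabla_X\Gamma=DS^{-T}\nabla_\phi\Gamma$.

Finally, let $\tilde b=DS^{-1}b$, so that $\|\tilde b\|_{3/4}\lesssim\|b\|_{3/4}$. By (9), the operator $\partial_bDS=DB(\tilde b)$ maps $L^2$ to $H^{1/8}$ with norm $O(K^{-1}\|b\|_{3/4})$. The identity
$$\partial_b\nabla_X\Gamma=DS^{-T}\big(\nabla_\phi^2\Gamma\,\tilde b-DB(\tilde b)^T\nabla_X\Gamma\big)$$
completes the proof. ∎

**Definition II.5.** For finite $\Lambda$ and $h\in L^2(\mathcal G,\nu)$, extended by zero, put
$$J_\Lambda h=e^{(\Gamma-\Phi)/\varepsilon}\,h\circ S .$$
This is an isometry by (3). Let $\mathcal Q=\{f\in Q(H_0):f=0\text{ a.e. outside }\mathcal G\}$. For $\Lambda\le\infty$ and $h=e^{-\Gamma/\varepsilon}f$ with $f\in\mathcal Q$, set
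$$\mathcal Ah=e^{-\Gamma/\varepsilon}\,\varepsilon\nabla f,\qquad q^0_\Lambda(h)=\tfrac12\int\|DS^T\mathcal Ah\|_0^2\,d\nu .$$
Let $\theta$ be a smooth function of $\|X_K\|_{-1/8}/R$, with $0\le\theta\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We define $\hat H_\Lambda$ by the form
$$q_\Lambda(h)=q^0_\Lambda(h)+\int\mathcal U|h|^2d\nu,\qquad\mathcal U=\theta\,\mathcal V_K+\mathcal R .$$

By (2) and (3), this expression with $\theta$ replaced by $1$ is exactly the form of $H_\Lambda$ at $J_\Lambda h$.

The space $\mathcal Q$ is dense in $L^2(\mathcal G,\nu)$. Indeed, on $\mathcal G$ the derivatives of $\rho_\lambda$ are $O(\lambda^C)$. By (5), $\mathcal Q$ therefore contains the products of smooth cylindrical functions, bounded with their derivatives, with $\prod_\lambda\vartheta(\rho_\lambda)$. Here $\vartheta$ is any smooth function equal to $1$ on $[0,1/4]$ and supported in $[0,1)$. By Borel-Cantelli, these infinite products tend to $\mathbf 1_{\mathcal G}$ almost everywhere as $\vartheta\uparrow\mathbf 1_{[0,1)}$.

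*Proof of Theorem I.1(i).* Fix $\varepsilon$. The potential $\mathcal U$ is bounded. For a large constant $C$, the forms
$$\mathfrak a_\Lambda(f)=q_\Lambda(e^{-\Gamma/\varepsilon}f)+C\|e^{-\Gamma/\varepsilon}f\|^2$$
are uniformly equivalent on $\mathcal Q$ to the form of $H_0+1$, by (7). So they are closed. The resolvents are compact because the resolvent of $H_0$ is compact.

The coefficients of $\mathfrak a_\Lambda$ converge uniformly. Hence $\mathfrak a_\Lambda\to\mathfrak a_\infty$ in norm, as operators from $\mathcal Q$ to $\mathcal Q^*$. It follows that
$$(\hat H_\Lambda+C)^{-1}=e^{-\Gamma/\varepsilon}\mathfrak a_\Lambda^{-1}e^{-\Gamma/\varepsilon}$$
converges in norm. The dressed field observable is multiplication by $F(\langle S^{-1}(X),a\rangle)$, which converges uniformly on $\mathcal G$. ∎

### C. Localization and comparison with the undressed dynamics.

In this subsection $\Lambda$ is finite, so that $\mathcal Ah=\varepsilon\nabla h+h\nabla_X\Gamma$. Constants may depend on $R$.

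**Lemma II.6.** *For unit vectors $h$ in the form domain,*
$$\|\omega^{-1/8}\varepsilon\nabla h\|^2+\int\|X_K\|_{7/8}^2|h|^2d\nu\lesssim q^0(h)+K^{-\gamma}. \tag{10}$$
*There is $C_R$ such that $q^0+2\,\mathcal U\ge-C_R$ as forms, and hence $q^0\le2q+C_R$. If $l=0$, $M\ge0$ and $R$ is small enough, one can take $C_R\lesssim K^{-\gamma}$.*

*Proof.* The first term of (10) is bounded using (7). For a normalized real mode $e$ of frequency $\omega_e$,
$$\|\varepsilon\partial_eh\|^2=\|\pi(e)h\|^2+\omega_e^2\|\langle X,e\rangle h\|^2-\varepsilon\omega_e . \tag{11}$$
Multiply by $\omega_e^{-1/4}$ and sum over the modes up to $K$. The last terms add up to $O(\varepsilon K^4)$, which proves (10).

The potential $\mathcal V_K$ is the integral of a polynomial in $X_K$, whose coefficients differ from those of $V$ by $O(\varepsilon K^2)$. Sobolev embedding and interpolation give
$$\|u\|_{L^3}^3\lesssim\|u\|_{1/2}^3\le\|u\|_{-1/8}^{9/8}\,\|u\|_{7/8}^{15/8}. \tag{12}$$
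Thus $|\theta\mathcal V_K|\lesssim1+\|X_K\|_{7/8}^{15/8}$, and the lower bound follows from (10).

If $l=0$, $M\ge0$ and $R\le1$, then (12) gives $\theta\mathcal V_K\ge-CR\|X_K\|_{7/8}^2-C\varepsilon K^2$, with $C$ independent of $R$. The last assertion follows. ∎

**Lemma II.7.** *Let $E\ge0$, and let $h\in\operatorname{Ran}\mathbf 1(\hat H\le E)$ be a unit vector. For every measurable set $O$,*
$$\|\mathbf 1_Oh\|^2\le\exp\!\big(C(E+C_R+K^{-\gamma})/\varepsilon\big)\,\nu(O)^{1/4}.$$

*Proof.* We work with $f=e^{\Gamma/\varepsilon}h$ in $L^2(\nu')$, where $\nu'=\mathbf 1_{\mathcal G}e^{-2\Gamma/\varepsilon}\nu$. There $q^0$ is a Dirichlet form; call its generator $Q$.

The Gaussian logarithmic Sobolev inequality [Gr] bounds $\int|h|^2\log|h|^2d\nu$ by $\varepsilon\|\omega^{-1/2}\nabla h\|^2$. Together with (7) and (10), it gives, for every normalized $f$ in the form domain,
$$\int|f|^2\log|f|^2d\nu'\le\frac C\varepsilon\big(\langle f,Qf\rangle+K^{-\gamma}\big).$$
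Gross's theorem ([Gr], [Da, Ch. 2]) converts such an inequality for a Dirichlet form into hypercontractivity. It provides $t_0>0$, independent of $\varepsilon$, such that, with $t=t_0/\varepsilon$,
$$\|e^{-tQ}\|_{L^2\to L^4}\le e^{CK^{-\gamma}/\varepsilon}.$$

The Trotter formula and the Cauchy-Schwarz inequality give the pointwise bound
$$|e^{-t(Q+\mathcal U)}f'|^2\le\big(e^{-t(Q+2\mathcal U)}|f'|\big)\big(e^{-tQ}|f'|\big).$$
The first factor is bounded in $L^2$ by Lemma II.6, and the second in $L^4$. Taking $f'=e^{t(Q+\mathcal U)}f$, we get
$$\|f\|_{L^{8/3}(\nu')}\le e^{C(E+C_R+K^{-\gamma})/\varepsilon}.$$
Hölder's inequality and the bound on $\Gamma$ conclude the proof. ∎

We shall use two identities for a smooth cutoff $0\le\zeta\le1$ and $h\in D(\hat H)$. The first is the localization formula
$$q(\zeta h)=\operatorname{Re}\langle\zeta^2h,\hat Hh\rangle+\tfrac{\varepsilon^2}2\int\|\nabla_\phi\zeta\|_0^2|h|^2d\nu .$$
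If $\zeta$ vanishes outside $O$, this formula and Lemma II.6 imply
$$q^0(\zeta h)+\|\zeta\mathcal Ah\|^2\lesssim\big(1+\varepsilon^2\sup_{\mathcal G}\|\nabla\zeta\|_0^2\big)\,\|\mathbf 1_Oh\|\,\|(\hat H+i)h\|. \tag{13}$$
The second follows from (2):
$$[\hat H,\zeta]h=-\varepsilon\langle\nabla_\phi\zeta,DS^T\mathcal Ah\rangle+\varepsilon\big(\mathcal L\zeta+\langle\nabla_\phi\Phi,\nabla_\phi\zeta\rangle\big)h, \tag{14}$$
where $\mathcal L$ acts in the variable $\phi$.

Fix a smooth $0\le\vartheta\le1$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Set $\chi=\prod_\lambda\vartheta(\rho_\lambda)$.

**Lemma II.8.** *Let $h\in\operatorname{Ran}\mathbf 1(\hat H\le K^{\gamma/2})$ be a unit vector. Then $\chi h\in D(\hat H)$, and*
$$\|h-\chi h\|+\big\|\,\|\nabla\chi\|_0\,h\big\|+\|[\hat H,\chi]h\|\le e^{-2/\varepsilon}.$$

*Proof.* By (5) and Lemma II.7,
$$\|\mathbf 1_{\rho_\lambda\ge1/8}h\|^2\le e^{-\lambda^\gamma/5\varepsilon}.$$
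Apply (13) to a function of $\rho_\lambda$ that vanishes below $1/8$ and equals $1$ above $1/4$. This gives
$$\|\mathbf 1_{\rho_\lambda\ge1/4}\mathcal Ah\|^2\lesssim\lambda^Ce^{-\lambda^\gamma/10\varepsilon}.$$

The function $\rho_\lambda\circ S$ is a polynomial in $\phi_\lambda$ with coefficients $O(\lambda^C)$. On $\mathcal G$, both $\phi_\lambda$ and $\Pi_\lambda\nabla\Phi$ are $O(\lambda^C)$, by (7). Hence the coefficients in (14), for $\zeta=\chi$ or for a finite subproduct, are bounded by $C\sum_\lambda\lambda^C\mathbf 1_{\rho_\lambda\ge1/4}$.

Apply (14) to the finite subproducts, sum the above estimates, and pass to the limit using that $\hat H$ is closed. ∎

**Proposition II.9.** *Let $h$ be as in Lemma II.8. Put $h_t=e^{-it\hat H/\varepsilon}h$ and $\mathcal O=\{\|X_K\|_{-1/8}\ge R/4\}$. Then*
$$\|e^{-itH_\Lambda/\varepsilon}Jh-Jh_t\|\lesssim\|\mathbf 1_{\mathcal O}h\|+\|\mathbf 1_{\mathcal O}h_t\|+(1+|t|)e^{-1/\varepsilon}+\Big|\int_0^t\big(\|\mathbf 1_{\mathcal O}h_s\|\,\|(\hat H+i)h\|\big)^{1/2}ds\Big|.$$

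*Proof.* Let $\eta$ and $\tilde\eta$ be smooth functions of $\|X_K\|_{-1/8}/R$ with values in $[0,1]$. We take $\eta=1$ on $[0,\frac12]$ and $\eta=0$ on $[1,\infty)$. We take $\tilde\eta=0$ on $[0,\frac14]$ and $\tilde\eta=1$ on $[\frac12,\infty)$. Set $\Psi_t=J\eta\chi h_t$.

The vector $\eta\chi h_t$ is supported where $\theta=1$ and all $\rho_\lambda\le1/2$. The forms are local. Multiplying a smooth test function by a product cutoff that equals $1$ on this set and is supported in $\mathcal G$, we see that
$$H_\Lambda\Psi_t=J\hat H\eta\chi h_t$$
in the weak sense. On the support of $\Psi_t$ the field $\phi_\Lambda$ is bounded, and so is the potential. Hence $\Psi_t\in D(H_0)$. It therefore belongs to the initial domain of $H_\Lambda$, on which all extensions agree.

Duhamel's formula now bounds $\|e^{-itH_\Lambda/\varepsilon}\Psi_0-\Psi_t\|$ by the time integral of $\varepsilon^{-1}\|[\hat H,\eta\chi]h_s\|$. The terms containing derivatives of $\chi$ are $O(e^{-1/\varepsilon})$, by Lemma II.8.

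For the remaining term, $\nabla\eta$ is a bounded multiple of $\omega^{-1/4}X_K$, supported where $R/2\le\|X_K\|_{-1/8}\le R$. On that set,
$$\|\nabla\eta\|_0\lesssim1,\qquad|\mathcal L\eta|\lesssim\|X_K\|_{3/8}^2+\varepsilon K^3\lesssim1+\|X_K\|_{7/8},$$
$$|\langle\nabla\Phi,\nabla\eta\rangle|\lesssim\|\nabla\Phi\|_{-9/8}\|X_K\|_{7/8}.$$
By (14), (10) and (13) applied to $\tilde\eta$,
$$\varepsilon^{-2}\|[\hat H,\eta]h_s\|^2\lesssim\|\tilde\eta\mathcal Ah_s\|^2+q^0(\tilde\eta h_s)+\|\tilde\eta h_s\|^2\lesssim\|\mathbf 1_{\mathcal O}h_s\|\,\|(\hat H+i)h\| .$$
Finally, $\|Jh_t-\Psi_t\|\le\|\mathbf 1_{\mathcal O}h_t\|+e^{-2/\varepsilon}$. ∎

## III. The classical system: the Klein-Gordon equation.

The classical counterpart of $\hat H$ is
$$\mathscr E^\theta(u,v)=\tfrac12\|v\|_0^2+\tfrac12\|u\|_1^2+\theta\big(\|u\|_{-1/8}/R\big)\int V(u).$$
Let $N(u)$ be the $L^2$ gradient of the last term. Since $H^{3/4}\subset L^4$, the map $N:H^{3/4}\to L^2$ is smooth, with derivative bounded on bounded sets. By (12) and interpolation, $\|N(u)\|_0\lesssim1+\|u\|_{7/8}^{15/8}$. Treating bounded and large $\|u\|_{7/8}$ separately, we get
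$$\delta_j:=\sup_{u\in H^{7/8}}\frac{\|N(u)-N(\Pi_ju)\|_0}{1+\|u\|_{7/8}^2}\longrightarrow0\qquad(j\to\infty). \tag{15}$$

The energy $\mathscr E^\theta$ is coercive on $\mathcal Z$. Picard iteration and conservation of energy give a global flow $\mathbf E^\theta(t)$ on $\mathcal Z$. It agrees with $\mathbf E(t)$ as long as $\|u\|_{-1/8}\le R$.

The restriction of $\mathscr E^\theta$ to $\Pi_j\mathcal Z$ generates a flow $\mathbf E_j(t)$. By Gronwall's lemma, $\mathbf E_j(t)\Pi_jz\to\mathbf E^\theta(t)z$. The differentials of $\mathbf E_j(t)$ are bounded in the norm of $\mathcal Z$, uniformly in $j$, for bounded energies and times.

**Lemma III.1.** *Let $(\mu_t)$ be a measurable family of probability measures on $\mathcal Z$ with uniformly bounded second moments. Suppose that, for all $\xi=(a,b)$ and all $t$,*
$$\int e_\xi\,d\mu_t=\int e_\xi\,d\mu_0+i\int_0^t\!\!\int\big(\langle v,a\rangle-\langle\omega^2u+N(u),b\rangle\big)e_\xi\,d\mu_s\,ds . \tag{16}$$
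*Then $\mu_t=\mathbf E^\theta(t)_\#\mu_0$.*

*Proof.* By Fourier inversion, (16) gives the weak Liouville equation for smooth time-dependent test functions that are compactly supported functions of $\Pi_jz$.

Let $F$ be a smooth cylindrical function, bounded with its derivatives. Let $\kappa\in C_c^\infty(\mathbb R)$ equal $1$ near $0$, and let $L>0$. We test against
$$F_s=\big(F\,\kappa(\mathscr E^\theta/L)\big)\circ\mathbf E_j(t-s)\circ\Pi_j .$$
Its derivative along the equation is $-\langle\nabla_vF_s,N(u)-N(\Pi_ju)\rangle$. The gradient $\nabla_vF_s$ is bounded in $L^2$, uniformly in $j$. By (15),
$$\Big|\int F_t\,d\mu_t-\int F_0\,d\mu_0\Big|\le C_{L,t}\,\delta_j .$$
Letting $j\to\infty$ and then $L\to\infty$ gives $\int F\,d\mu_t=\int F\circ\mathbf E^\theta(t)\,d\mu_0$. ∎

## IV. The classical limit of the renormalized model.

### A. The integral formula for the dressed Hamiltonian.

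**Proposition IV.1.** *Let $\Lambda(\varepsilon)$ be finite, and let $h_\varepsilon$ satisfy (A). Every sequence $\varepsilon\to0$ has a subsequence along which $h_\varepsilon\to\mu$, for some probability measure $\mu$ on $\mathcal Z$. Whenever $h_\varepsilon\to\mu$,*
$$e^{-it\hat H/\varepsilon}h_\varepsilon\to\mathbf E^\theta(t)_\#\mu\qquad\text{for all }t\in\mathbb R .$$

*Proof.* **Localization.** By (A) and Lemma II.6, $q(h_\varepsilon)$ is bounded. Projecting $h_\varepsilon$ on $\{\hat H\le K^{\gamma/2}\}$ thus changes it by $o(1)$. Let $k=k_t$ be the product of $\chi$ with the evolution of the projected vector. By Lemmas II.6 and II.8, uniformly in $t$,
$$k_t=e^{-it\hat H/\varepsilon}h_\varepsilon+o(1),\qquad q^0(k_t)\lesssim1,\qquad\|(i\varepsilon\partial_t-\hat H)k_t\|\lesssim e^{-2/\varepsilon}. \tag{17}$$

**The commutator.** Fix $\xi=(a,b)$, and put $W=W(\xi)$ and $\varsigma=ia-\omega b$. Up to a constant factor, $Wk(X)=e^{\langle X,\varsigma\rangle}k(X+\varepsilon b)$. By (6), translations by $O(\varepsilon)b$ keep the support of $k$ inside $\mathcal G$. Hence $Wk$ and $k'=W^*k$ belong to the form domain. Moreover,
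$$\mathcal AWk=W\Big(\mathcal Ak+\varepsilon\varsigma k+\big(\nabla\Gamma(\cdot-\varepsilon b)-\nabla\Gamma\big)k\Big). \tag{18}$$
The last term has norm $O(\varepsilon K^{-\gamma})$, by (8). From (17),
$$\frac d{dt}\langle k,Wk\rangle=\frac i\varepsilon\big(q(Wk',Wk)-q(k',k)\big)+o(1).$$

Conjugation by $W$ translates the coefficients by $-\varepsilon b$. By (7) and (8), the metric $DS\,DS^T$ is $1+O(K^{-\gamma})$. Under the translation, the metric and $\mathcal R$ change by $O(\varepsilon K^{-\gamma})$. Inserting (18), we find that the contribution of $q^0$ is
$$\tfrac i2\big(\langle\mathcal Ak',\varsigma k\rangle+\langle\varsigma k',\mathcal Ak\rangle\big)+o(1).$$
Here $\mathcal A$ may be replaced by $\varepsilon\nabla$, because $\langle\varsigma,\nabla\Gamma\rangle=O(K^{-\gamma})$. The resulting expression is the one obtained for $H_0$, which equals
$$i\big\langle k,W\big(\pi(a)-\langle X,\omega^2b\rangle\big)k\big\rangle+O(\varepsilon).$$

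The difference quotient of $\theta\mathcal V_K$ in the direction $b$ equals
$$\langle N(X_K),b\rangle+o(1)\big(1+\|X_K\|_{7/8}^2\big).$$
The expectation of $\|X_K\|_{7/8}^2$ is bounded in both $k$ and $k'$, by (10). Using (15), we conclude that, for each fixed $j$ and uniformly in $t$,
$$\frac d{dt}\langle k,Wk\rangle=i\big\langle k,W\big(\pi(a)-\langle X,\omega^2b\rangle-\langle N(X_j),b\rangle\big)k\big\rangle+O(\delta_j)+o(1). \tag{19}$$

**The limit.** For fixed $j$ we have $\|\Pi_j\nabla\Gamma\|_0=o(1)$. By (11), the expectation of $\|X_j\|_1^2+\|\Pi_j\pi\|_0^2$ in $k_t$ is at most $C+o(1)$, with $C$ independent of $j$ and $t$.

This bound and (19) make the functions $\langle k_t,W(\xi)k_t\rangle$ equicontinuous in $(t,\xi)$, locally on each finite-dimensional space of test functions. By diagonal extraction, they converge along a subsequence for all $t$ and $\xi$. The Weyl relations show that the limit is positive definite in $\xi$. By the theorems of Bochner and Kolmogorov, it is the characteristic function of a probability measure $\mu_t$. The moment bound gives $\int\|z\|_{\mathcal Z}^2\,d\mu_t\le C$, so $\mu_t$ is carried by $\mathcal Z$.

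The linear terms in (19) converge by differentiation in $\xi$, which the second moments justify. The function $\langle N(X_j),b\rangle$ is smooth and compactly supported in $X_j$, so its contribution converges by Fourier inversion. Integrating in time and letting $j\to\infty$ gives (16).

Lemma III.1 now identifies $\mu_t=\mathbf E^\theta(t)_\#\mu_0$. If $h_\varepsilon\to\mu$, this determines every subsequential limit, and the whole sequence converges. ∎

### B. The classical limit of the dressing transformation.

**Lemma IV.2.** *If $h_\varepsilon$ satisfies (A) with finite $\Lambda(\varepsilon)$, then for every $\xi$,*
$$\langle Jh_\varepsilon,W(\xi)Jh_\varepsilon\rangle-\langle h_\varepsilon,W(\xi)h_\varepsilon\rangle\to0 .$$

*Proof.* Replace $h_\varepsilon$ by the localized vector $k$ of (17). Since $\phi_K=X_K$, the field operator $\langle\phi,a\rangle$ commutes with $J$ for small $\varepsilon$. The chain rule gives
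$$\pi(b)Jk-J\pi(b)k=J\Big(-i\langle(DS-1)b,\mathcal Ak\rangle+i\langle\nabla_\phi\Phi-\nabla_X\Gamma,b\rangle k\Big).$$
By (7), this has norm $O(K^{-\gamma})$. By (18), the same bound holds with $W(s\xi)k$ in place of $k$, for $0\le s\le1$. Differentiating $W((1-s)\xi)JW(s\xi)k$ in $s$ yields $\|W(\xi)Jk-JW(\xi)k\|\lesssim K^{-\gamma}$. ∎

**Lemma IV.3.** *For every $z=(u,v)\in\mathcal Z$ and every finite or infinite $\Lambda(\varepsilon)$, there are unit vectors $h_\varepsilon$ satisfying (A) with $h_\varepsilon\to\delta_z$. If $z=0$, one can also arrange $q^0(h_\varepsilon)\to0$.*

*Proof.* Put $w=\Pi_K(\omega u+iv)$. Let $h_\varepsilon$ be the normalization of $\chi\,e^{(\langle X,w\rangle-\Gamma)/\varepsilon}$. Its norm before normalization is at least $e^{-C/\varepsilon}$, and the exponential factor has $L^4$ norm at most $e^{C/\varepsilon}$ on $\mathcal G$; this follows from (5), (7) and the Cameron-Martin formula. By (5), the term containing $\nabla\chi$ is therefore negligible, and
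$$\|\mathcal Ah_\varepsilon-wh_\varepsilon\|\to0 .$$
This gives (A) and the last assertion.

For finite $\Lambda$, (7) then shows that $h_\varepsilon$ is an approximate eigenvector of each operator $\varepsilon\partial_b=\langle\omega X,b\rangle+i\pi(b)$, with eigenvalue $\langle\omega u+iv,b\rangle$. Hence $h_\varepsilon\to\delta_z$. The case $\Lambda=\infty$ follows because these vectors converge in norm as $\Lambda\to\infty$. ∎

### C. Conclusion: linking the dressed and undressed systems.

**Proof of Theorem I.1(ii).** Choose $R$ small, as in Lemma II.6. Then $\hat H_\Lambda\ge-CK^{-\gamma}$. The vector of Lemma IV.3 with $z=0$ has energy $o(1)$, by (10) and (12). Hence $\inf\sigma(\hat H_\Lambda)\to0$, uniformly in $\Lambda$.

Under $\nu$, the mean of $\|X_K\|_{-1/8}^2$ is $O(\varepsilon K^2)=o(1)$. Gaussian concentration gives $\nu(\mathcal O)\le e^{-c_1/\varepsilon}$ for some $c_1>0$. Choose $E_0$ small compared with $c_1$. Lemma II.7 then shows that, for every unit vector $h\in\operatorname{Ran}\mathbf 1(\hat H_\Lambda\le E_0)$ and every $s$,
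$$\|\mathbf 1_{\mathcal O}h_s\|^2\le e^{-c_1/8\varepsilon}.$$
Proposition II.9 gives (1).

For the last assertion, let $h\in\operatorname{Ran}\mathbf 1(\hat H_\infty<E_0)$. By Theorem I.1(i), as $\Lambda\to\infty$,
$$\mathbf 1(\hat H_\Lambda\le E_0)h\to h,\qquad e^{-it\hat H_\Lambda/\varepsilon}h\to e^{-it\hat H_\infty/\varepsilon}h .$$
The claim follows from (1). ∎

**Proof of Theorem I.2.** Part (i) follows from Proposition IV.1 and Lemma IV.2.

For (ii), write $h_t=e^{-it\hat H/\varepsilon}h_\varepsilon$. The flows $\mathbf E$ and $\mathbf E^\theta$ agree $\mu$-almost everywhere on $[0,T]$. Proposition IV.1 and Lemma IV.2 therefore show that both $h_t$ and $Jh_t$ have Wigner measure $\mathbf E(t)_\#\mu$. It remains to prove the norm approximation.

The measure $\mathbf E(t)_\#\mu$ is carried by $\{\|u\|_{-1/8}\le R/5\}$. We also have
$$\|(1-\Pi_j)X_K\|_{-1/8}\le j^{-1}\|X_K\|_{7/8}.$$
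Together with (10), these facts give
$$\|\mathbf 1_{\mathcal O}h_t\|\to0\qquad(0\le t\le T). \tag{20}$$

For fixed large $E$, let $h^E=\mathbf 1(\hat H\le E)h_\varepsilon$. Then $\|h_\varepsilon-h^E\|\lesssim E^{-1/2}$. By (20),
$$\limsup_{\varepsilon\to0}\|\mathbf 1_{\mathcal O}h^E_t\|\lesssim E^{-1/2}.$$

Let $\sigma_\varepsilon$ be the spectral measure of $\hat H+C_R+1$ in $h_\varepsilon$. The measures $x\,d\sigma_\varepsilon(x)$ have bounded mass. Along a subsequence they converge vaguely to a finite measure $\sigma$, and so
$$\limsup_{\varepsilon\to0}\|(\hat H+i)h^E\|^2\lesssim\int_{x\le E+C_R+2}x\,d\sigma(x)=o(E)\qquad(E\to\infty).$$

Apply Proposition II.9 to $h^E$, and use Fatou's lemma in the time integral. This gives
$$\limsup_{\varepsilon\to0}\|e^{-itH_\Lambda/\varepsilon}Jh_\varepsilon-Jh_t\|\lesssim E^{-1/2}+T\big(E^{-1/2}\,o(E^{1/2})\big)^{1/2}.$$
The right-hand side tends to zero as $E\to\infty$. The argument applies to every subsequence, so (ii) follows.

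For (iii), put $h^\Lambda_\varepsilon=e^{(\Gamma_\infty-\Gamma_\Lambda)/\varepsilon}h_\varepsilon$. At fixed $\varepsilon$, Lemma II.4 gives $h^\Lambda_\varepsilon\to h_\varepsilon$ and $q^0_\Lambda(h^\Lambda_\varepsilon)\to q^0_\infty(h_\varepsilon)$. By Theorem I.1(i), we can choose a finite $\Lambda(\varepsilon)$ so large that (A) holds for the normalized vectors $h^\Lambda_\varepsilon$, and the two evolutions differ by $o(1)$ on $[0,T]$. Proposition IV.1 then proves (iii). ∎

## Appendix A. Uniform power counting.

We prove Proposition II.3, using the standard multiscale organization of Feynman graphs [Ri]. For $\Lambda=K$ there are no admissible triples and $m_K=0$, so $P^K=0$.

**Step 1: graphs.** Each polynomial in the list is obtained from a connected expression, which we call its *root*. When the polynomial is a composition with $\mathsf T$, some legs $Z$ of the root are then replaced by $-B(Z)$. The polynomial
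$$\Xi=-2B(Z,B(Z))+B(B(Z),B(Z))$$
has the same structure.

Wick's theorem writes each kernel $w_j$ as a finite sum of connected graphs. The squared Hilbert-Schmidt norm of one such graph is the value of the *doubled graph*, obtained by gluing it to its mirror image along all free legs and outputs. The doubled graph is connected. Indeed, the only case with nothing to glue is the mean of a scalar polynomial, and these means vanish by construction.

Momentum is conserved at every vertex. For a vertex $v$, let $\omega_v$ be the largest frequency of the lines meeting it. Fix a small $\kappa>0$. Up to constants, the factors of a doubled graph are bounded as follows.

1. A trivalent vertex, coming from $\Phi_1$ or from $\omega B$, has weight $\omega_v^{-1}$. We give it *order* $1$.

2. A bivalent vertex, coming from $m_\Lambda$, has weight $\omega_v^{-1+\kappa}$, by Lemma II.1. We give it order $2$.

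3. An ordinary line has weight $\omega^{-1}$. This covers Wick contractions, since $\varepsilon\le1$, and glued $H^{1/2}$ legs. It also covers the output line of a substituted $B$, and the inner line of $\langle B,\omega B\rangle$.

4. The quartic part of $\Phi_2$ consists of two trivalent vertices joined by an inner line $e$. The operator $\mathcal L^{-1}$ divides it by the sum of its four outer frequencies. This sum is $\gtrsim\omega_v$ for either vertex $v$. We regard $e$ as an ordinary line and retain the extra factor $\omega_e/\omega_v$, for the vertex $v$ of our choice.

5. The remaining lines are *special*, with weight $\omega^{-1+\alpha}$. The gradient pairing in each copy of $\mathcal R$ has $\alpha=1$. The glued output lines have the following values of $\alpha$.

| polynomial | $B$ | $\Xi$ | $\nabla\Phi$ | $\nabla\Gamma_0$ | $\nabla^2\Gamma_0$ |
|---|---|---|---|---|---|
| $\alpha$ | $-3/2$ | $0$ | $-5/4$ | $3/4$ | $1$ and $-1/2$ |

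We call a line with $\alpha=1$ *heavy*. If a heavy line meets a quartic $\Phi_2$, we take $v$ in item 4 to be the vertex that it meets. In every other case we bound the extra factor by $1$.

No line joins a vertex to itself. For $\Phi_1$ and $\Phi_2$ this follows from Wick ordering, which the substitution preserves on the unsubstituted legs. For $B$ it follows because the output momentum is nonzero.

**Step 2: scales.** Assign to each line the scale $j\ge0$ such that $2^{j-1}<|k|\le2^j$, with $j=0$ if $|k|\le1$. For each level $j\ge1$, consider the connected components $\mathcal C$ of the subgraph formed by the lines of scale at least $j$.

Choose a spanning tree by selecting lines in decreasing order of scale. It restricts to a spanning tree of every component. Each line outside the tree, of scale $j$, has $O(2^{3j})$ possible momenta, and these momenta determine all the others.

Write every weight as a product over levels. For fixed scales, the sum over momenta is then bounded by
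$$C\prod_{j\ge1}\prod_{\mathcal C\text{ at level }j}2^{\delta(\mathcal C)} .$$
To compute $\delta(\mathcal C)$, suppose that $\mathcal C$ has $n_3$ trivalent vertices, $n_2$ bivalent vertices and $L$ lines. Let $x=3n_3+2n_2-2L$ be the number of its other half-lines, and let $o=n_3+2n_2$ be its order. The loops, lines and vertices contribute
$$3(L-n_3-n_2+1)-L-(n_3+n_2)=3-o-x .$$
Consequently,
$$\delta(\mathcal C)\le3-o-x+\sum_{\text{special lines in }\mathcal C}\alpha-g_{\mathcal C}+O(\kappa). \tag{21}$$
Here $g_{\mathcal C}$ counts the retained factors $\omega_e/\omega_v$ for which $v\in\mathcal C$ and $e\notin\mathcal C$.

**Step 3: every degree is negative.** The integer $o+x$ is even. The case $(o,x)=(1,1)$ would be a line joining a vertex to itself. If $x=0$, then $\mathcal C$ is the whole doubled graph. The whole graph has order $2$ only for $B$ and $\nabla\Phi_1$, and then (21) gives $\delta\le1-\frac54$. In every other case,
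$$3-o-x\le-1 .$$
This gives $\delta\le-\frac14+O(\kappa)$ for all polynomials without heavy lines.

It remains to treat $\nabla^2\Gamma_0$ and $\mathcal R$. Suppose that a heavy line belongs to $\mathcal C$ and meets a quartic $\Phi_2$ whose inner line is not in $\mathcal C$. Then $g_{\mathcal C}$ cancels its contribution. If the heavy line meets $\langle B,\omega B\rangle$, the inner line automatically belongs to $\mathcal C$, since it has the largest momentum at both its vertices. Thus a heavy line makes a positive net contribution only if $\mathcal C$ contains all the vertices of every root that it meets.

*The case $\nabla^2\Gamma_0$.* If the heavy line contributes, then $\mathcal C$ contains both roots, so $o\ge4$. If $\mathcal C$ also contains the second output line, the sum of the $\alpha$'s is $1/2$. If it does not, then $x\ge2$. In both cases $\delta\le-\frac12+O(\kappa)$.

*The case $\mathcal R$.* Each root has order $3$ or $4$ and contains one heavy line. If both heavy lines contribute, then $o\ge6$, so $\delta\le-1+O(\kappa)$.

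If exactly one contributes, then $o\ge3$ and $\delta\le4-o-x+O(\kappa)$. This is at most $-2+O(\kappa)$ unless $(o,x)$ equals $(4,0)$ or $(3,1)$.

The pair $(4,0)$ is impossible, because the doubled graph is connected and has order at least $6$. The pair $(3,1)$ means that $\mathcal C$ is a root $\langle\nabla\Phi_1,\nabla\Phi_2\rangle$ with all its legs but one contracted among themselves. Such graphs come precisely from the term of degree one in the Wick expansion of this root. That term was cancelled by $\beta_\Lambda$ before the substitution.

For small $\kappa$ we conclude that $\delta(\mathcal C)\le-1/8$ in all cases.

**Step 4: increments.** Suppose that the largest scale in the graph is $j_*$. There is at least one component at each level up to $j_*$, so the product in Step 2 is $O(2^{-j_*/8})$. The number of scale assignments is polynomial in $j_*$. The sum over all assignments with $2^{j_*}\ge\lambda/2$ is therefore $O(\lambda^{-1/9})$, and the unrestricted sum is bounded.

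By telescoping, each graph of $P^\lambda-P^{\lambda/2}$ has one vertex replaced by its increment. If this vertex is trivalent, it meets a line with $|k|>\lambda/2$, and the preceding bound applies. If it is bivalent, Lemma II.1 bounds its increment by $C\lambda^{-\kappa}\omega_v^{-1+2\kappa}$. Step 3 is unchanged, and we gain the factor $\lambda^{-\kappa}$.

There are finitely many graphs, so $|||P^\lambda-P^{\lambda/2}|||\lesssim\lambda^{-c}$ for some $c>0$. ∎

## References.

[AD] M. Aizenman, H. Duminil-Copin, Marginal triviality of the scaling limits of critical 4D Ising and $\phi^4_4$ models, *Ann. of Math.* 194 (2021).

[AF] Z. Ammari, M. Falconi, Bohr's correspondence principle in quantum field theory and classical renormalization scheme: the Nelson model, arXiv preprint (2016); see also *SIAM J. Math. Anal.* 49 (2017).

[AMZ] Z. Ammari, J. Malartre, M. Zerzeri, Higher-order approximation of coherent state dynamics in self-interacting quantum field theories, arXiv:2603.06026.

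[AN] Z. Ammari, F. Nier, Mean field limit for bosons and infinite dimensional phase-space analysis, *Ann. Henri Poincaré* 9 (2008).

[AZ] Z. Ammari, M. Zerzeri, On the classical limit of self-interacting quantum field Hamiltonians with cutoffs, *Hokkaido Math. J.* 43 (2014).

[Ba] G. Baym, Inconsistency of cubic boson-boson interactions, *Phys. Rev.* 117 (1960).

[BG] N. Barashkov, M. Gubinelli, The $\Phi^4_3$ measure via Girsanov's theorem, arXiv:2004.01513.

[BGu] N. Barashkov, T. S. Gunaratnam, The Markov property for $\varphi^4_3$ on the cylinder, arXiv:2506.21466.

[Da] E. B. Davies, *Heat kernels and spectral theory*, Cambridge University Press (1989).

[FHV] M. Falconi, B. Hinrichs, J. Valentín Martín, Wave function renormalization for particle-field interactions, arXiv:2603.07045.

[FLLM] M. Falconi, J. Lampart, N. Leopold, D. Mitrouskas, Renormalized Bogoliubov theory for the Nelson model, arXiv preprint (2023).

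[GIP] M. Gubinelli, P. Imkeller, N. Perkowski, Paracontrolled distributions and singular PDEs, *Forum Math. Pi* 3 (2015).

[Gl] J. Glimm, Boson fields with the $:\Phi^4:$ interaction in three dimensions, *Comm. Math. Phys.* 10 (1968).

[Gr] L. Gross, Logarithmic Sobolev inequalities, *Amer. J. Math.* 97 (1975).

[He] K. Hepp, The classical limit for quantum mechanical correlation functions, *Comm. Math. Phys.* 35 (1974).

[Ja] S. Janson, *Gaussian Hilbert spaces*, Cambridge University Press (1997).

[Kn] H. Knothe, Contributions to the theory of convex bodies, *Michigan Math. J.* 4 (1957).

[LP] F. Lust-Piquard, Inégalités de Khintchine dans $C_p$ $(1<p<\infty)$, *C. R. Acad. Sci. Paris* 303 (1986).

[Ne] E. Nelson, Interaction of nonrelativistic particles with a quantized scalar field, *J. Math. Phys.* 5 (1964).

[OOT] T. Oh, M. Okamoto, L. Tolomeo, Stochastic quantization of the $\Phi^3_3$-model, arXiv:2108.06777.

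[Os] K. Osterwalder, On the Hamiltonian of the cubic boson self-interaction in four dimensional space time, *Fortschr. Phys.* 19 (1971).

[Ri] V. Rivasseau, *From perturbative to constructive renormalization*, Princeton University Press (1991).

[Sh] J. Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations, *Comm. Pure Appl. Math.* 38 (1985).

[Sy] K. Symanzik, Schrödinger representation and Casimir effect in renormalizable quantum field theory, *Nucl. Phys. B* 190 (1981).
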